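\documentclass{article}
\usepackage[a4paper, total={5.5in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\po}{\mathbb{P}}
\newcommand{\qo}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fr}{{}^{\frown}}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\E}{\bar{E}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\Ult}{Ult}

\title{A Short Construction of a Kunen-Like Model\\ with $2^\kappa=\kappa^{++}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
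\maketitle

\begin{abstract}
Starting from a $(\kappa+2)$-strong cardinal, Ben-Neria and Kaplan built a model $L[A,U]$ in which $2^\kappa=\kappa^{++}$ at the only measurable cardinal $\kappa$, and every $\sigma$-complete ultrafilter is isomorphic to a finite power of the only normal measure $U$. We give a short proof of their theorem from the same hypothesis. The forcing is a nonstationary support iteration of posets of partial functions. It uses no tree forcing, no coding by stationary sets and no square sequences. Inner model theory only supplies the ground model and identifies the restrictions of ultrapower embeddings to it.
\end{abstract}

\section{Introduction}

Large cardinals constrain the continuum function, and they constrain it more tightly when their ultrafilters are well organized. Solovay \cite{Solovay} derived the Singular Cardinal Hypothesis above a strongly compact cardinal. Goldberg \cite{Goldberg} derived the GCH above a supercompact cardinal from the Ultrapower Axiom (UA), a comparison principle for ultrapowers. The same pattern appears in $L[U]$. There every $\sigma$-complete ultrafilter is isomorphic to a finite power of the one normal measure (Kunen \cite{Kunen}), and the GCH holds (Silver \cite{Silver}).

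A model whose ultrafilters behave as in $L[U]$ is called \emph{Kunen-like}, and every such model satisfies UA. Goldberg asked whether the GCH can fail at a measurable cardinal under UA. Ben-Neria and Kaplan answered this with the following theorem.

\begin{theorem}[\cite{BK}]\label{Thm:Main}
Assume the consistency of a cardinal $\kappa$ which is $(\kappa+2)$-strong. Then there is a model of the form $L[A,U]$ in which
\begin{enumerate}
\item $\kappa$ is the only measurable cardinal and $U$ is its only normal measure;
\item each $\sigma$-complete ultrafilter is isomorphic to $U^n$ for some $n<\omega$;
\item $2^\kappa=\kappa^{++}$.
\end{enumerate}
\end{theorem}

Our purpose is to give a short proof of Theorem \ref{Thm:Main}.

Friedman and Magidor \cite{FM} had obtained clauses 1 and 3. They combined nonstationary supports with the method of Friedman and Thompson \cite{FT} for lifting embeddings by fusion. This determines the generic filter of an ultrapower at every stage except the critical point. To determine that stage as well, they coded each generic filter into stationary sets.

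For clause 2, Ben-Neria and Kaplan need a coding which stays correct in iterated ultrapowers, and they use stationary sets of points of cofinality $\omega_1$. The coding posets are then far from closed, and the proof that their iteration preserves cardinals rests on a detailed study of collapsing structures and square sequences in $L[\E]$. These posets are interleaved with generalized Miller forcings \cite{FZ}, which serve to exclude short extenders. Kaplan later dispensed with coding in two related problems: controlling the number of lifts of a normal measure \cite{KaplanNormal}, and preserving UA by discrete products \cite{KaplanUA}. Discrete products do not raise $2^\kappa$, and we know of no second proof of Theorem \ref{Thm:Main}.

We replace both the coding and the Miller forcing by one device. At an inaccessible stage $\alpha$ the generic filter selects a set $L_\alpha$ of ground model functions on ${}^\alpha2$, called \emph{addresses}. This set determines the filter and contains a copy of $V_{\alpha+2}$. For each $\tau\in L_\alpha$ the filter also provides a function $x_\tau$ on the inaccessible levels of ${}^{<\alpha}2$, with two properties.
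\begin{itemize}
\item Along each ground model branch $a\in{}^\alpha2$, the function $x_\tau$ takes the value $\tau(a)$ at all inaccessible levels in some club.
\item The restriction of $x_\tau$ to a level $\beta$ either takes a dummy value or belongs to the set $L_\beta$ selected at the earlier stage $\beta$.
\end{itemize}
Suppose that $k$ is an embedding with critical point $\alpha$. By the first property, level $\alpha$ of $k(x_\tau)$ is $\tau$ itself. By the second, the target model has also selected $\tau$ at stage $\alpha$. So the target contains $V_{\alpha+2}$, which excludes short extenders, and it has the same generic filter at stage $\alpha$, which gives uniqueness.

Several ingredients are borrowed. The nonstationary support iteration and its fusion lemma come from \cite{FM}; see also \cite{BU,KaplanNormal}. The lifting argument follows the pattern of \cite{FT}. The induction along an iteration of the ground model, and the idea of isolating what it needs in a blueprint, come from \cite{BK}. The first property above is a variant of the almost disjoint coding of Jensen and Solovay \cite{JS}. Letting generic objects code one another in $\omega$ rounds goes back to McAloon \cite{McAloon}. The new point, as far as we know, is the second property and its use with the first.

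Section \ref{Sec:Blueprint} states the blueprint and shows that it yields a Kunen-like model. Section \ref{Sec:Local} studies the poset used at a single stage. Section \ref{Sec:Final} iterates it and verifies the blueprint. Apart from textbook material on forcing and ultrapowers, we quote only Facts \ref{Fact:Ground} and \ref{Fact:Schindler}, which are also the starting point of \cite{BK}. We use the Jerusalem convention: $q\geq p$ means that $q$ is stronger than $p$.

\section{A Blueprint for Classifying the Ultrafilters of a Generic Extension}\label{Sec:Blueprint}

In this section we reduce Theorem \ref{Thm:Main} to four properties of a generic extension. We first fix the ground model; see \cite{Steel} and \cite[Chapter 8]{Zeman} for the underlying theory.

\begin{fact}\label{Fact:Ground}
If some cardinal $\kappa$ is $(\kappa+2)$-strong, then there is an iterable extender model $L[\E]$ which is minimal for having such a cardinal. The following hold in $L[\E]$.
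\begin{enumerate}
\item The GCH holds, $\E$ is a set, and there is a largest measurable cardinal, which we again call $\kappa$.
\item The last extender $E$ of $\E$ is a $(\kappa,\kappa^{++})$-extender with $V_{\kappa+2}\subseteq\Ult(V,E)$. No other total extender $F$ on $\E$ satisfies $V_{\cp(F)+2}\subseteq\Ult(V,F)$.
\item $L[\E]$ is the core model $K$ of each of its set generic extensions. Its normal iterations are linear and have strictly increasing critical points.
\end{enumerate}
\end{fact}

\begin{fact}[Schindler \cite{Schindler}]\label{Fact:Schindler}
Suppose that there is no inner model with a Woodin cardinal, and that $\pi$ is an elementary embedding of the universe into a transitive class closed under $\omega$-sequences. Then the core model of that class is a normal iterate of $K$, and $\pi\uhr K$ is the iteration map.
\end{fact}

\begin{notation}
From now on $V=L[\E]$, and $j\colon V\to M$ is the ultrapower by $E$. Unless another model is indicated, $V_\beta$, $H(\theta)$ and $\beta^+$ are computed in $V$. When we write $k\colon V[G]\to N[H]$ for an elementary embedding, it is understood that $N=L[k(\E)]$ and $H=k(G)$, and likewise for other domains.
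\end{notation}

We use Silver's criterion freely: an embedding of ground models lifts to generic extensions exactly when it maps the first generic filter into the second (see \cite{Cummings}).

\begin{definition}[The blueprint]\label{Def:Blueprint}
A set generic extension $V[G]$ satisfies the blueprint if the following hold.
\begin{enumerate}[label=(B\arabic*)]
\item Every inaccessible $\alpha\leq\kappa$ of $V$ is regular in $V[G]$, and $V[G]\models2^\kappa=\kappa^{++}$.
\item In $V[G]$ there is a normal measure $U$ on $\kappa$ with $j_U\uhr V=j$.
\end{enumerate}
Let $i_n\colon V[G]\to M_n[G^{(n)}]$ be the $n$-th iterated ultrapower by $U$, which is the ultrapower by $U^n$. Let $\kappa_n,E_n,U_n$ be the images of $\kappa,E,U$ under $i_n$. The last two clauses concern every $n<\omega$ and every elementary $k\colon M_n[G^{(n)}]\to N[H]$ which is definable from parameters in $V[G]$.
\begin{enumerate}[label=(B\arabic*),start=3]
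\item If $\lambda=\cp(k)\leq\kappa_n$ is inaccessible in $M_n$ and $V_{\lambda+1}^{M_n}=V_{\lambda+1}^N$, then $V_{\lambda+2}^{M_n}\subseteq N$.
\item Suppose that $k\uhr M_n=k'\circ j_{E_n}$, where $k'\colon M_{n+1}\to N$ is elementary and fixes every ordinal $\leq(\kappa_n^{++})^{M_n}$. Then $k'$ lifts to $k''\colon M_{n+1}[G^{(n+1)}]\to N[H]$ with $k=k''\circ j_{U_n}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{Thm:Blueprint}
If $V[G]$ satisfies the blueprint, then it satisfies clauses 1--3 of Theorem \ref{Thm:Main}.
\end{theorem}

\begin{proof}
Clause 3 is part of (B1). Let $W$ be a $\sigma$-complete ultrafilter in $V[G]$, with ultrapower $j_W\colon V[G]\to N[H]$. By Facts \ref{Fact:Ground} and \ref{Fact:Schindler}, there is a linear iteration $\la N_\xi,\pi_{\xi,\eta}\mid\xi\leq\eta\leq\theta\ra$ with $N_0=V$, $N_\theta=N$ and $\pi_{0,\theta}=j_W\uhr V$. Here $N_{\xi+1}=\Ult(N_\xi,F_\xi)$ for a total extender $F_\xi$ on the sequence of $N_\xi$, and the critical points $\lambda_\xi=\cp(F_\xi)$ increase strictly. Hence, for $\xi<\theta$, the map $\pi_{\xi,\theta}$ has critical point $\lambda_\xi$, and $N_\xi$ and $N$ have the same $V_{\lambda_\xi+1}$.

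\begin{claim}\label{Claim:Induction}
For every finite $n\leq\theta$ we have $N_n=M_n$ and $\pi_{0,n}=i_n\uhr V$, and $\pi_{n,\theta}$ lifts to $k_n\colon M_n[G^{(n)}]\to N[H]$ with $k_n\circ i_n=j_W$.
\end{claim}

\begin{proof}
Take $k_0=j_W$. Suppose that the claim holds for some $n<\theta$, and let $\lambda=\lambda_n$. Since $\lambda$ is measurable in $M_n$, it is at most $\kappa_n$. By (B3), $V_{\lambda+2}^{M_n}\subseteq N$.

The next critical point, if there is one, is an inaccessible cardinal of $N_{n+1}$ above $\lambda$. So $N$ and $N_{n+1}$ have the same $V_{\lambda+2}$, and $\pi_{n+1,\theta}$ fixes every ordinal $\leq(\lambda^{++})^{N_{n+1}}$. In particular $V_{\lambda+2}^{M_n}\subseteq\Ult(M_n,F_n)$. By Fact \ref{Fact:Ground}(2) applied in $M_n$, we get $F_n=E_n$. Thus $N_{n+1}=M_{n+1}$, and (B4) with $k'=\pi_{n+1,\theta}$ provides $k_{n+1}$.
\end{proof}

Suppose that $\theta\geq\omega$. Then $\lambda_n=\kappa_n$ for all $n$, so $\delta=\sup_n\kappa_n$ equals $\pi_{0,\omega}(\kappa)$. It is inaccessible in $N_\omega$, and hence in $N$, because the remaining critical points are at least $\delta$. Since $\delta\leq j_W(\kappa)$, (B1) and elementarity make $\delta$ regular in $N[H]$. But $N[H]$ is closed under $\omega$-sequences from $V[G]$, so it contains $\la\kappa_n\mid n<\omega\ra$. This is a contradiction.

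So $\theta=n$ is finite. Then $k_n$ lifts the identity map, hence is the identity, and $j_W=i_n$. Ultrafilters with the same ultrapower embedding are isomorphic, so $W$ is isomorphic to $U^n$. Finally, suppose that $W$ is a normal measure on some cardinal. Then $n\geq1$, that cardinal is $\cp(i_n)=\kappa$, and $W=\{X\subseteq\kappa\mid\kappa\in i_n(X)\}=U$.
\end{proof}

\section{The Poset at a Single Stage}\label{Sec:Local}

Let $I$ be the set of inaccessible cardinals $\leq\kappa$ of $V$. For $\beta<\kappa$, let $\beta^*$ be the least element of $I$ above $\beta$.

\subsection{Addresses and conditions}

\begin{definition}
Work in $V$. For $\gamma\in I$ let $T_\gamma={}^\gamma2$. Let $T_{<\beta}$ and $T_{\leq\beta}$ be the unions of the $T_\gamma$ over $\gamma\in I$ with $\gamma<\beta$ and $\gamma\leq\beta$, respectively. Fix $\alpha\in I$.
\begin{enumerate}
\item A \emph{root} of $\alpha$ is a function $B\colon T_\alpha\to2$.
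\item Given a function $\tau$ on $T_\alpha$, a node $u\in T_{<\alpha}$ and a value $v\in V_{\dom(u)}$, the \emph{child} $\tau[u,v]$ of $\tau$ is the function $a\mapsto\la\tau(a),u,v\ra$ on $T_\alpha$.
\item The set $\Lambda_\alpha$ of \emph{addresses} of $\alpha$ is the closure of the set of roots under taking children.
\end{enumerate}
\end{definition}

No root is a child, and $\tau[u,v]$ determines $\tau$, $u$ and $v$. So $\Lambda_\alpha$ is a forest of height at most $\omega$, and we may argue by induction on the height of an address. There are $\alpha^{++}$ roots and $\alpha^{++}$ addresses, and each address maps $T_\alpha$ into $V_\alpha$. We write $*$ for the number $2$, which is not a value of any address.

For the rest of this section fix $\alpha\in I$, and work in an outer model $V'$ of $V$ with the following property:
\begin{equation}\tag{$\dagger$}
\text{every $\beta\in I$ is inaccessible, and $(\beta^+)^V$ is a cardinal.}
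\end{equation}
We are also given, in $V'$, a sequence of sets $L_\beta\subseteq\Lambda_\beta$ for $\beta\in I\cap\alpha$. The sets $T_\beta$ and $\Lambda_\beta$ are always those of $V$.

Let $p$ be a partial function on $\Lambda_\alpha\times T_{<\alpha}$ such that $p(\tau,u)\in V_{\dom(u)}$ whenever it is defined. Write $p_\tau$ for the function $u\mapsto p(\tau,u)$, and let $\supp(p)=\{\tau\mid p_\tau\neq\emptyset\}$. For $\beta\in I\cap\alpha$, we call $p_{\tau,\beta}=p_\tau\uhr T_\beta$ a \emph{block of level $\beta$}.
\begin{itemize}
\item A block of level $\beta$ is \emph{small} if it has size at most $\beta$. By $(\dagger)$, a small block is not total on $T_\beta$.
\item It is \emph{finished} if it is total on $T_\beta$, and it either takes the value $*$ or belongs to $L_\beta$.
\item The addresses \emph{killed} by $p$ are defined recursively. No root is killed. The address $\tau[u,v]$ is killed if $\tau$ is killed, or if $p(\tau,u)$ is defined and differs from $v$.
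\end{itemize}

\begin{definition}\label{Def:Q}
$\qo_\alpha$ consists of the partial functions $p$ as above such that:
\begin{enumerate}[label=(Q\arabic*)]
\item $|\supp(p)|\leq\alpha$;
\item every block of $p$ is small or finished;
\item for every address $\tau$ there are a sequence $\la a_i\mid i<\alpha\ra$ of elements of $T_\alpha$ and a club $C\subseteq\alpha$ such that
\[
p_{\tau,\beta}\subseteq\{\la a_i\uhr\beta,\tau(a_i)\ra\mid i<\beta\}\qquad\text{for all }\beta\in C\cap I.
\]
\end{enumerate}
We set $q\geq p$ if $q_\tau\supseteq p_\tau$ for every $\tau$ which is not killed by $q$.
\end{definition}

If $q\geq p$ then, by induction on height, $q$ kills every address that $p$ kills. Hence $\geq$ is transitive. Clearly $q\supseteq p$ implies $q\geq p$. The union of two conditions is a condition whenever it is a function, and (Q3) is insensitive to changes at boundedly many levels.

Let $\beta<\alpha$. A condition $p$ is \emph{$\beta$-complete} if $p_{\tau,\gamma}$ is finished for all $\tau\in\supp(p)$ and all levels $\gamma\leq\beta$. For $s\subseteq\Lambda_\alpha$, an \emph{$(s,\beta)$-filling} of $p$ is a function $t$ with domain $s\times T_{\leq\beta}$ such that $p\cup t$ is a condition.

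\begin{lemma}\label{Lem:Basic}
Let $p\in\qo_\alpha$ and $\beta<\alpha$, and let $s\subseteq\Lambda_\alpha$ have size at most $\alpha$.
\begin{enumerate}
\item $p$ has an $(s,\beta)$-filling. Moreover, suppose that $r\geq p$, and that $r_{\tau,\gamma}$ is finished whenever $\gamma\leq\beta$ and $\tau\in s$ is not killed by $r$. Then $r\geq p\cup t$ for some $(s,\beta)$-filling $t$ of $p$.
\item If $q\geq p$, there is a $\beta$-complete $q'\supseteq p$ with $q'\geq q$.
\item Let $\la p_\xi\mid\xi<\lambda\ra$ be a $\subseteq$-increasing sequence of conditions of limit length $\lambda<\alpha$, along which each block of level below $\lambda$ is eventually constant. Then $\bigcup_{\xi<\lambda}p_\xi$ is a condition.
\item The intersection of fewer than $\alpha$ dense open subsets of $\qo_\alpha$ is dense.
\end{enumerate}
\end{lemma}

\begin{proof}
1. To get a filling, put $*$ in every place of $s\times T_{\leq\beta}$ where $p$ is undefined. Given $r$, use this filling at the addresses killed by $r$, and the blocks of $r$ at the other addresses in $s$.

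2. Let $q''$ agree with $p$ at the addresses killed by $q$, and with $q$ elsewhere. This is a condition containing $p$. By induction on height, $q''$ and $q$ kill the same addresses, so $q''\geq q$. Now add a $(\supp(q''),\beta)$-filling to $q''$.

3. (Q1) is clear. A block of level $\gamma\geq\lambda$ is either finished at some step, and then constant, or a union of at most $\gamma$ small blocks. This gives (Q2). For (Q3) at $\tau$, take witnesses $\la a^\xi_i\mid i<\alpha\ra$ and $C_\xi$ for each $p_\xi$. Intersect the clubs, discard the ordinals $\leq\lambda$, and merge the sequences by G\"odel's pairing function, under which every $\gamma\in I$ is closed.

4. Given $\delta<\alpha$ dense open sets, meet them one at a time along a $\subseteq$-increasing sequence of $\delta$-complete conditions. Use clause 2 at successor steps and clause 3 at limits.
\end{proof}

\subsection{The generic object}

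Let $g\subseteq\qo_\alpha$ be generic over $V'$. An address is \emph{live} if no member of $g$ kills it. Let $L_\alpha$ be the set of live addresses. For $\tau\in L_\alpha$, the \emph{column} of $\tau$ is $x_\tau=\bigcup_{p\in g}p_\tau$.

\begin{lemma}\label{Lem:Generic}${}$
\begin{enumerate}
\item Each column is a function on $T_{<\alpha}$, and all its blocks are finished.
\item Every root is live, and $\tau[u,v]$ is live if and only if $\tau$ is live and $x_\tau(u)=v$.
\item If $\tau$ is live and $a\in T_\alpha$, there is a club $C\subseteq\alpha$ such that $x_\tau(a\uhr\beta)=\tau(a)$ for all $\beta\in C\cap I$.
\item A condition $p$ belongs to $g$ if and only if $p_\tau\subseteq x_\tau$ for every live $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Two members of $g$ have a common extension in $g$, and it does not kill $\tau$. So $x_\tau$ is a function. Its blocks are finished by Lemma \ref{Lem:Basic}(1) and genericity.

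2. This is immediate from clause 1 and the definition of killing.

3. Given $p$, let $\la a_i\mid i<\alpha\ra$ and $C$ witness (Q3) at $\tau$. Shrink $C$ so that for $\beta\in C$ we have $\tau(a)\in V_\beta$, and $a_i\uhr\beta\neq a\uhr\beta$ whenever $i<\beta$ and $a_i\neq a$. For each $\beta\in C\cap I$, add $\la a\uhr\beta,\tau(a)\ra$ to the block $p_{\tau,\beta}$. These blocks remain small functions, and (Q3) holds once $a$ is placed at the front of the sequence. The result is a condition containing $p$, so the claim follows by genericity.

4. One direction is trivial. For the other, we show that every $q$ has an extension which either extends $p$, or forces $p_\tau\not\subseteq x_\tau$ for some live $\tau$.

If $p_\tau\cup q_\tau$ is a function for every $\tau$ not killed by $q$, add these $p_\tau$ to $q$. The resulting condition extends both $q$ and $p$. Otherwise, $p$ and $q$ disagree at some $\tau$ not killed by $q$. Write $\tau=\tau_n$, where $\tau_0$ is a root and $\tau_{m+1}=\tau_m[u_m,v_m]$. Each $q(\tau_m,u_m)$ is undefined or equal to $v_m$, so we may extend $q$ by setting it to $v_m$ for all $m<n$. By clause 2, this extension forces that $\tau$ is live, and so that $q_\tau\subseteq x_\tau$ and $p_\tau\not\subseteq x_\tau$.
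\end{proof}

\subsection{Fusion}

\begin{lemma}\label{Lem:LocalFusion}
Let $p\in\qo_\alpha$, and let $\la D_\beta\mid\beta<\alpha\ra$ be dense open subsets of $\qo_\alpha$. There are a condition $q\supseteq p$ and a continuous $\subseteq$-increasing sequence $\la s_\beta\mid\beta<\alpha\ra$ of subsets of $\Lambda_\alpha$, each of size less than $\alpha$, such that
\[
q\cup t\in D_\beta\quad\text{for every $\beta<\alpha$ and every $(s_\beta,\beta)$-filling $t$ of $q$.}
\]
\end{lemma}

\begin{proof}
We build a continuous $\subseteq$-increasing sequence $\la p_\beta\mid\beta<\alpha\ra$ with $p_0=p$. Once $p_\gamma$ is defined, choose addresses $\la\tau^\gamma_i\mid i<\alpha\ra$ which include all of $\supp(p_\gamma)$. Put $s_\beta=\{\tau^\gamma_i\mid\gamma,i<\beta\}$. The blocks of level $\leq\beta$ at addresses in $s_\beta$ are called \emph{frozen at $\beta$}. They will not change after $p_\beta$.

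\emph{Successor steps.} List the $(s_\beta,\beta)$-fillings of $p_\beta$ as $\la t_\xi\mid\xi<\mu\ra$. By $(\dagger)$ we can take $0<\mu<\beta^*\leq\alpha$. We build a continuous $\subseteq$-increasing sequence $\la r_\xi\mid\xi\leq\mu\ra$ with $r_0=p_\beta$, keeping the frozen blocks fixed.

Given $r_\xi$, use Lemma \ref{Lem:Basic}(2) to find a $\beta$-complete $r\supseteq r_\xi\cup t_\xi$ in $D_\beta$. Obtain $r_{\xi+1}$ from $r$ by resetting the frozen blocks to those of $p_\beta$. Then $r_{\xi+1}\cup t_\xi=r\in D_\beta$. At a limit $\xi\leq\mu$, every level below $\xi$ is at most $\beta$. A block of such a level is frozen, or always empty, or finished at some earlier step. So Lemma \ref{Lem:Basic}(3) applies. Let $p_{\beta+1}=r_\mu$.

\emph{Limit steps.} Let $\lambda<\alpha$ be a limit, and consider a block at $\tau$ of level $\gamma<\lambda$. Unless it is always empty, there is $\beta\in[\gamma,\lambda)$ with $\tau\in\supp(p_\beta)$. The block is then either frozen at $\beta$ or finished in $p_{\beta+1}$. So Lemma \ref{Lem:Basic}(3) applies again.

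\emph{The union.} Let $q=\bigcup_{\beta<\alpha}p_\beta$. It satisfies (Q1). It satisfies (Q2) because every nonempty block is eventually frozen. For (Q3), fix $\tau\in\supp(q)$, say $\tau\in s_\delta$, and take witnesses $\la a^\beta_i\mid i<\alpha\ra$ and $C_\beta$ for each $p_\beta$ at $\tau$. If $\gamma\in I\setminus\delta$ lies in the diagonal intersection of the $C_\beta$, then
\[
q_{\tau,\gamma}=(p_\gamma)_{\tau,\gamma}=\bigcup_{\beta<\gamma}(p_\beta)_{\tau,\gamma}\subseteq\{\la a^\beta_i\uhr\gamma,\tau(a^\beta_i)\ra\mid\beta,i<\gamma\}.
\]
Merging the sequences by G\"odel pairing gives (Q3).

Finally, an $(s_\beta,\beta)$-filling $t$ of $q$ is also one of $p_\beta$. So it is some $t_\xi$ from step $\beta$, and $q\cup t\supseteq r_{\xi+1}\cup t_\xi\in D_\beta$.
\end{proof}

\begin{corollary}\label{Cor:LocalCardinals}
$\qo_\alpha$ preserves $\alpha^+$. If $2^\alpha=\alpha^+$ in $V'$, then $\qo_\alpha$ has the $\alpha^{++}$-c.c.
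\end{corollary}

\begin{proof}
Let $\dot f$ name a function from $\alpha$ to the ordinals. Apply Lemma \ref{Lem:LocalFusion} to the sets $D_\beta$ of conditions deciding $\dot f(\beta)$. By Lemma \ref{Lem:Basic}(1), the conditions $q\cup t$, for $t$ an $(s_\beta,\beta)$-filling, are predense above $q$. There are fewer than $\alpha$ of them. So $q$ forces the range of $\dot f$ into a set in $V'$ of size $\alpha$.

Now assume $2^\alpha=\alpha^+$. Among any $\alpha^{++}$ conditions there are $\alpha^{++}$ whose supports form a $\Delta$-system. There are only $2^\alpha$ possible restrictions to its kernel, so two of these conditions agree there. Their union extends both.
\end{proof}

\section{Realizing the Blueprint}\label{Sec:Final}

\subsection{The iteration and its properties}

We define $\po_\eta$ by recursion on $\eta\leq\kappa+1$. For $\gamma\in I$, let $\dot\qo_\gamma$ name the poset of Definition \ref{Def:Q} in $V^{\po_\gamma}$, computed from the sets $L_\beta$ of live addresses of the earlier stages.

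\begin{definition}
A condition in $\po_\eta$ is a function $p$ such that:
\begin{enumerate}
\item $\dom(p)\subseteq I\cap\eta$, and $\dom(p)\cap\gamma$ is nonstationary in $\gamma$ for every $\gamma\in I$;
\item each $p(\gamma)$ is a $\po_\gamma$-name in $H(\gamma^{++})$, and $\Vdash_{\po_\gamma}p(\gamma)\in\dot\qo_\gamma$.
\end{enumerate}
As usual, $q\geq p$ if $\dom(q)\supseteq\dom(p)$ and $q\uhr\gamma\Vdash q(\gamma)\geq p(\gamma)$ for all $\gamma\in\dom(p)$. Let $\po=\po_{\kappa+1}$.
\end{definition}

By the GCH, $|\po_\gamma|\leq\gamma^+$ for $\gamma\in I$, and $|\po_{\beta+1}|\leq|\beta|^{++}$ for infinite $\beta\leq\kappa$. The conditions of $\qo_\gamma$ have hereditary size at most $\gamma^+$. So restricting to names in $H(\gamma^{++})$ loses nothing, and the definition of $\po$ depends only on $H(\kappa^{++})$.

We write $q\sqsupseteq p$ if $\dom(q)\supseteq\dom(p)$ and $\Vdash_{\po_\gamma}q(\gamma)\supseteq p(\gamma)$ for all $\gamma\in\dom(p)$. The \emph{union} of a $\sqsubseteq$-increasing sequence is taken coordinatewise: we use the eventual name where there is one, and a name for the union elsewhere.

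Write $q_{>\beta}$ for the part of $q$ above $\beta$. We say that $q$ \emph{reduces} a dense open set $D$ \emph{at} $\beta$ if
\[
\{r\in\po_{\beta+1}\mid r\fr q_{>\beta}\in D\}\quad\text{is dense above }q\uhr(\beta+1).
\]
This property passes to every $q'\sqsupseteq q$ with the same restriction to $\beta+1$.

The next three lemmas are proved together, by induction on the length $\eta$ of the iteration. By Lemma \ref{Lem:Preservation} for shorter lengths, Section \ref{Sec:Local} applies to every $\qo_\gamma$ with $\gamma<\eta$.

\begin{lemma}\label{Lem:OneStep}
Let $\beta<\min(\eta,\kappa)$ and $p\in\po_\eta$, and let $\D$ be a family of fewer than $\beta^*$ dense open subsets of $\po_\eta$. There is $q\sqsupseteq p$ with $q\uhr(\beta+1)=p\uhr(\beta+1)$ which reduces every $D\in\D$ at $\beta$. Moreover, $q(\gamma)$ is forced to be $\beta$-complete for every $\gamma>\beta$ in $\dom(q)$.
\end{lemma}

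\begin{proof}
We may assume $\D\neq\emptyset$. List as $\la r_\xi,D_\xi\mid\xi<\mu\ra$, with $\mu<\beta^*$, all pairs consisting of an extension of $p\uhr(\beta+1)$ in $\po_{\beta+1}$ and a member of $\D$. We build a $\sqsubseteq$-increasing sequence $\la q_\xi\mid\xi\leq\mu\ra$ with $q_0=p$, changing nothing up to $\beta$.

Given $q_\xi$, choose $r\in D_\xi$ extending $r_\xi\fr(q_\xi)_{>\beta}$. For each $\gamma>\beta$ in $\dom(r)$, Lemma \ref{Lem:Basic}(2) gives a name $q_{\xi+1}(\gamma)$ which is forced
\begin{itemize}
\item to be a $\beta$-complete condition containing $q_\xi(\gamma)$, read as $\emptyset$ if undefined, and
\item to extend $r(\gamma)$ in case $r(\gamma)\geq q_\xi(\gamma)$.
\end{itemize}
By induction on coordinates, $r\uhr(\beta+1)\fr(q_{\xi+1})_{>\beta}$ extends $r$, so it lies in $D_\xi$.

At a limit $\xi\leq\mu$ take the union. Every $\gamma\in I$ above $\beta$ exceeds $\xi$, so the domain is nonstationary in $\gamma$. All levels below $\xi$ are at most $\beta$, so $\beta$-completeness lets us apply Lemma \ref{Lem:Basic}(3) at each coordinate. Let $q=q_\mu$.
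\end{proof}

\begin{lemma}\label{Lem:IterationFusion}
Let $\eta\in I$ and $p\in\po_\eta$. For $\beta<\eta$, let $\D_\beta$ be a family of fewer than $\beta^*$ dense open subsets of $\po_\eta$. There are $q\geq p$ and a club $C\subseteq\eta$ such that, for all $\beta\in C$, the condition $q$ reduces every member of $\D_\beta$ at $\beta$.
\end{lemma}

\begin{proof}
We build a $\sqsubseteq$-increasing sequence $\la p_i\mid i\leq\eta\ra$ with $p_0=p$, clubs $C_i\subseteq\eta$ disjoint from $\dom(p_i)$, and a continuous increasing sequence $\la\beta_i\mid i<\eta\ra$. When $i$ is not a limit, choose $\beta_i\in\bigcap_{h\leq i}C_h$ above the earlier $\beta_h$. Obtain $p_{i+1}$ from $p_i$ by Lemma \ref{Lem:OneStep}, applied to $\beta_i$ and $\D_{\beta_i}$. At limits take unions. Thus nothing up to $\beta_i$ changes after $p_i$, and no $\beta_i$ ever enters a domain.

We check that the union at a limit $i\leq\eta$ is a condition. Let $\delta=\sup_{h<i}\beta_h\geq i$. The coordinates below $\delta$ stabilize, and $\delta$ is in none of the domains. At a coordinate $\gamma>\delta$, the terms are eventually $\beta$-complete at successor steps, for each $\beta<\delta$. So Lemma \ref{Lem:Basic}(3) applies there. Now let $\gamma\in I$.
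\begin{itemize}
\item If $\gamma<\delta$, the domain below $\gamma$ has stabilized.
\item If $\gamma=\delta$, the domain misses the club $\{\beta_h\mid h<i\}$.
\item If $\gamma>\delta$, the domain below $\gamma$ is a union of fewer than $\gamma$ nonstationary sets.
\end{itemize}
So the domain is nonstationary in $\gamma$. Let $q=p_\eta$ and $C=\{\beta_i\mid i<\eta\}$.
\end{proof}

\begin{lemma}\label{Lem:Preservation}
If $G_\eta\subseteq\po_\eta$ is generic, then $V[G_\eta]$ satisfies $(\dagger)$. If $\eta\in I$, it also satisfies $2^\eta=\eta^+$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem:OneStep}, if $\beta<\min(\eta,\kappa)$, then every $\beta$-sequence of ordinals in $V[G_\eta]$ lies in $V[G_{\beta+1}]$. Fix $\gamma\in I$. It follows that every sequence of ordinals of length less than $\gamma$ is added by an initial segment of size less than $\gamma$. So $\gamma$ remains inaccessible.

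We turn to $\gamma^+$. If $\gamma>\eta$, then $|\po_\eta|<\gamma$. If $\gamma+1<\eta$, then all $\gamma$-sequences of ordinals lie in $V[G_{\gamma+1}]$, and we use the induction hypothesis. If $\gamma+1=\eta$, we use the induction hypothesis and Corollary \ref{Cor:LocalCardinals}.

Suppose that $\gamma=\eta$, and let $\dot f$ name a function from $\eta$ to the ordinals. Let $\D_\beta$ consist of the dense open sets deciding $\dot f(\xi)$, for $\xi\leq\beta$. By density there are $q\in G_\eta$ and $C$ as in Lemma \ref{Lem:IterationFusion}. For $\xi<\eta$ and $\beta=\min(C\setminus\xi)$, put
\[
A_\xi=\{\la r,\nu\ra\mid r\in\po_{\beta+1},\ r\fr q_{>\beta}\Vdash\dot f(\xi)=\nu\}.
\]
Then $\la A_\xi\mid\xi<\eta\ra\in V$, each $A_\xi$ has size less than $\eta$, and the value of $\dot f(\xi)$ is the unique $\nu$ paired in $A_\xi$ with a member of $G_{\beta+1}$. So the range of the function is covered by a ground model set of size $\eta$, and $\eta^+$ is preserved. If $\dot f$ names a function into $2$, then each $A_\xi$ lies in $V_\eta$. There are only $\eta^+$ such sequences in $V$, so $2^\eta=\eta^+$ in $V[G_\eta]$.
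\end{proof}

Fix a generic $G=G_\kappa*g\subseteq\po$. By Lemma \ref{Lem:Preservation}, Corollary \ref{Cor:LocalCardinals} and $|\po_\kappa|\leq\kappa^+$, the poset $\po$ has the $\kappa^{++}$-c.c. It has size $\kappa^{++}$, so counting names gives the following.

\begin{corollary}\label{Cor:Cardinals}
In $V[G]$, every member of $I$ is inaccessible, $\kappa^+$ and $\kappa^{++}$ are preserved, and $2^\kappa\leq\kappa^{++}$.
\end{corollary}

\subsection{What an embedding does to a column}

Given $k\colon V[G]\to N[H]$, we write $L^H_\beta$ for the set of live addresses at stage $\beta$ of $H$. The next lemma is the reason for the design of $\qo_\alpha$.

\begin{lemma}\label{Lem:Reflection}
Let $k\colon V[G]\to N[H]$ be elementary, with critical point $\lambda\in I$, and suppose that $V_{\lambda+1}^N=V_{\lambda+1}$. Then for every $\tau\in L_\lambda$,
\[
k(x_\tau)\uhr T_{\leq\lambda}=x_\tau\cup\tau\qquad\text{and}\qquad\tau\in L^H_\lambda.
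\]
In particular, $V_{\lambda+2}\subseteq N$.
\end{lemma}

\begin{proof}
The embedding $k$ fixes every element of $V_\lambda$, so $k(x_\tau)$ agrees with $x_\tau$ on $T_{<\lambda}$. Also $\lambda\in k(I)\cap k(\lambda)$ and $T_\lambda^N=T_\lambda$.

Let $a\in T_\lambda$, and take a club $C\subseteq\lambda$ as in Lemma \ref{Lem:Generic}(3). Since $\lambda\in k(C)$ and $k(a)\uhr\lambda=a$, elementarity gives
\[
k(x_\tau)(a)=k(\tau(a))=\tau(a).
\]
So the block of $k(x_\tau)$ of level $\lambda$ is $\tau$. By Lemma \ref{Lem:Generic}(1) and elementarity, this block is finished in $N[H]$. It does not take the value $*$, so it belongs to $L^H_\lambda$.

Every root of $\lambda$ is live, and $L_\lambda^H\subseteq N$. So $N$ contains every subset of $T_\lambda$ from $V$. Using a bijection between $\lambda$ and $V_\lambda$, which lies in both models, we conclude that $V_{\lambda+2}\subseteq N$.
\end{proof}

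\subsection{Lifting $j$}

Since $V_{\kappa+2}\subseteq M$, the models $V$ and $M$ have the same $H(\kappa^{++})$. Hence they have the same addresses of $\kappa$, and $j(\po)\uhr(\kappa+1)=\po$.

Fix $e\in V$ which maps the roots of $\beta$ onto $\beta^{++}$, for each $\beta\in I\cap\kappa$. Then $j(e)$ maps the roots of $\kappa$ onto $\kappa^{++}$. As $E$ is a $(\kappa,\kappa^{++})$-extender, it follows that
\begin{equation}\tag{$\ddagger$}
\text{every element of $M$ is $j(f)(B)$, for some $f\in V$ and some root $B$ of $\kappa$.}
\end{equation}
By evaluating names, the same holds for any lift of $j$, with $f$ in the generic extension.

For $p\in\po_\kappa$ we have $j(p)\uhr\kappa=p$. Also $\kappa\notin\dom(j(p))$, because $\dom(p)$ misses a club. Let $G'\subseteq j(\po_\kappa)$ be the filter generated by the directed set
\[
\{r\fr j(p)_{>\kappa}\mid p\in G_\kappa,\ r\in G,\ r\uhr\kappa\geq p\}.
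\]

\begin{lemma}\label{Lem:LowerLift}
$G'$ is generic over $M$.
\end{lemma}

\begin{proof}
Let $D=j(f)(B)$ be dense open. For $\beta\in I\cap\kappa$, let $\D_\beta$ consist of the dense open subsets of $\po_\kappa$ of the form $f(B')$, with $B'$ a root of $\beta$. For other $\beta$ let $\D_\beta=\emptyset$. By density there are $p\in G_\kappa$ and $C$ as in Lemma \ref{Lem:IterationFusion}. Since $\kappa\in j(C)$, the condition $j(p)$ reduces $D$ at $\kappa$. So some $r\in G$ extending $p$ satisfies $r\fr j(p)_{>\kappa}\in D$.
\end{proof}

Clearly $j[G_\kappa]\subseteq G'$ and $G'\uhr(\kappa+1)=G$. So $j$ lifts to $j_0\colon V[G_\kappa]\to M[G']$, and the live addresses of $G'$ at each stage $\beta\leq\kappa$ are those of $G$.

For a set $s\subseteq\Lambda_\kappa$ of size at most $\kappa$ in $V[G_\kappa]$, define a function $t_s$ on $j[s\cap L_\kappa]\times T_{\leq\kappa}$ by
\[
(t_s)_{j(\tau)}=x_\tau\cup\tau\qquad(\tau\in s\cap L_\kappa).
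\]
If $h\in V[G_\kappa]$ maps $\kappa$ onto $s$, then $h\in M[G_\kappa]$ and $j\circ h=j_0(h)\uhr\kappa\in M[G']$. The columns and $L_\kappa$ are computed from $g$. Hence $t_s\in M[G']$. Its blocks of level below $\kappa$ are finished by Lemma \ref{Lem:Generic}(1), and those of level $\kappa$ are finished \emph{because they are live addresses}. So $t_s\in j_0(\qo_\kappa)$.

\begin{lemma}\label{Lem:UpperLift}
The sets $j_0(q)\cup t_s$, for $q\in g$ and $s$ as above, are conditions in $j_0(\qo_\kappa)$. They generate a filter $g'$ which is generic over $M[G']$.
\end{lemma}

\begin{proof}
Let $\tau\in s\cap L_\kappa$. At levels below $\kappa$, the function $j_0(q)_{j(\tau)}$ equals $q_\tau\subseteq x_\tau$. Let $\la a_i\mid i<\kappa\ra$ and $C$ witness (Q3) for $q$ at $\tau$. Since $\kappa\in j_0(C)$,
\[
j_0(q)_{j(\tau),\kappa}\subseteq\{\la j(a_i)\uhr\kappa,j(\tau(a_i))\ra\mid i<\kappa\}=\{\la a_i,\tau(a_i)\ra\mid i<\kappa\}\subseteq\tau.
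\]
So $j_0(q)\cup t_s$ is a function, and hence a condition. If $q'\geq q$ are in $g$ and $s'\supseteq s$, then $j_0(q')\cup t_{s'}\geq j_0(q)\cup t_s$. Thus these conditions form a directed set.

Let $D=j_0(f)(B)$ be dense open, where $f\in V[G_\kappa]$. For $\beta\in I\cap\kappa$, let $D_\beta$ be the intersection of the dense open subsets of $\qo_\kappa$ of the form $f(B')$, with $B'$ a root of $\beta$. It is dense by Lemma \ref{Lem:Basic}(4). For other $\beta$ let $D_\beta=\qo_\kappa$. By density there are $q\in g$ and $\la s_\beta\mid\beta<\kappa\ra$ as in Lemma \ref{Lem:LocalFusion}. Put $\bar s=\bigcup_{\beta<\kappa}s_\beta$. By continuity, the $\kappa$-th term of $j_0(\la s_\beta\mid\beta<\kappa\ra)$ is $j[\bar s]$. By elementarity,
\[
j_0(q)\cup t\in D\quad\text{for every $(j[\bar s],\kappa)$-filling $t$ of $j_0(q)$.}
\]
Let $s$ be the closure of $\bar s$ under taking ancestors, and let $r=j_0(q)\cup t_s$. Consider $\tau\in\bar s$.
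\begin{itemize}
\item If $\tau$ is live, then all blocks of $r$ at $j(\tau)$ of level $\leq\kappa$ are finished.
\item Otherwise, let $\sigma[u,v]$ be the first address on the path from the root to $\tau$ which is not live. Then $\sigma\in s\cap L_\kappa$ and $r(j(\sigma),u)=x_\sigma(u)\neq v$. So $r$ kills $j(\sigma)[u,v]=j(\sigma[u,v])$, and therefore kills $j(\tau)$.
\end{itemize}
By Lemma \ref{Lem:Basic}(1), $r$ extends $j_0(q)\cup t$ for some $(j[\bar s],\kappa)$-filling $t$. Hence $r\in D$.
\end{proof}

Let $G^*=G'*g'$. Since $j_0[g]\subseteq g'$, the embedding $j$ lifts in $V[G]$ to $j^*\colon V[G]\to M[G^*]$. Let $U=\{X\subseteq\kappa\mid\kappa\in j^*(X)\}$ be the derived normal measure.

\begin{corollary}\label{Cor:Measure}
$j^*=j_U$, and $2^\kappa=\kappa^{++}$ in $V[G]$.
\end{corollary}

\begin{proof}
For a root $B$ of $\kappa$, let $h_B(\beta)=x_B\uhr T_\beta$ for $\beta\in I\cap\kappa$. By Lemma \ref{Lem:Reflection}, $j^*(h_B)(\kappa)=B$. By $(\ddagger)$, every element of $M[G^*]$ therefore has the form $j^*(f)(\kappa)$ with $f\in V[G]$, which means that $j^*=j_U$. The same equation shows that the $\kappa^{++}$ columns $x_B$ are distinct. They are subsets of $V_\kappa$, so $2^\kappa\geq\kappa^{++}$. Corollary \ref{Cor:Cardinals} gives the other inequality.
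\end{proof}

\subsection{Factoring through $j_U$}

\begin{lemma}\label{Lem:Factor}
Let $k\colon V[G]\to N[H]$ be elementary. Suppose that $k\uhr V=k'\circ j$, where $k'\colon M\to N$ is elementary and fixes every ordinal $\leq\kappa^{++}$. Then $k'$ lifts to $k''\colon M[G^*]\to N[H]$, and $k=k''\circ j_U$.
\end{lemma}

\begin{proof}
The map $k'$ fixes every set of hereditary size at most $\kappa^{++}$ in $M$. Hence $N$ has the same $H(\kappa^{++})$ as $V$, and $k(\po)\uhr(\kappa+1)=\po$. Also $\cp(k)=\kappa$, so Lemma \ref{Lem:Reflection} applies. We show that $k'[G^*]\subseteq H$ in three steps.

\emph{Stages up to $\kappa$.} For $p\in G_\kappa$ we have $p=k(p)\uhr\kappa\in H\uhr\kappa$. So $H\uhr\kappa=G_\kappa$, and the poset at stage $\kappa$ of $H$ is $\qo_\kappa$. By Lemma \ref{Lem:Reflection}, $L_\kappa\subseteq L^H_\kappa$. By Lemma \ref{Lem:Generic}(2), each of these two sets contains all roots, is closed under ancestors, and contains exactly one child $\tau[u,v]$ for each of its members $\tau$ and each $u\in T_{<\kappa}$. By induction on height, the two sets are equal, and they have the same columns. By Lemma \ref{Lem:Generic}(4), the filter at stage $\kappa$ of $H$ is $g$. Thus $H\uhr(\kappa+1)=G$.

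\emph{Stages between $\kappa$ and $j(\kappa)$.} For $r\in G$ and $p\in G_\kappa$,
\[
k'(r\fr j(p)_{>\kappa})=r\fr k(p)_{>\kappa}.
\]
Both $r$ and $k(p)$ lie in $H$, and any common extension of them extends this condition. So $k'[G']\subseteq H\uhr k(\kappa)$, and $k'$ lifts to $k_0'\colon M[G']\to N[H\uhr k(\kappa)]$ with $k_0'\circ j_0=k\uhr V[G_\kappa]$.

\emph{The last stage.} Consider a generator $j_0(q)\cup t_s$ of $g'$. Its image is $k(q)\cup k_0'(t_s)$, and $k(q)\in k(g)$. The set $t_s$ has size at most $\kappa^+$ in $M[G']$, so $k_0'(t_s)$ is its pointwise image. This image assigns $x_\tau\cup\tau$ to the address $k(\tau)$, for each $\tau\in s\cap L_\kappa$. By Lemma \ref{Lem:Reflection}, $x_\tau\cup\tau$ is contained in $k(x_\tau)$, which is the column of $k(\tau)$ in $k(g)$. So $k(q)\cup k'_0(t_s)$ agrees with the columns of $k(g)$ at all live addresses. By Lemma \ref{Lem:Generic}(4), it belongs to $k(g)$.

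Hence $k'$ lifts to $k''$ with $k''(G^*)=H$. The embeddings $k$ and $k''\circ j_U$ agree on $V$ and on $G$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $V=L[\E]$ be as in Fact \ref{Fact:Ground}, and let $G\subseteq\po$ be generic over $V$. Corollaries \ref{Cor:Cardinals} and \ref{Cor:Measure} give (B1) and (B2). Lemmas \ref{Lem:Reflection} and \ref{Lem:Factor} give (B3) and (B4) for $n=0$. Their proofs use only first-order properties of $V[G]$, and never assume that $k$ is definable over its domain. They therefore apply equally to each $M_n[G^{(n)}]$, with $\kappa_n,E_n,U_n$ in place of $\kappa,E,U$.

So $V[G]$ satisfies the blueprint, and clauses 1--3 hold by Theorem \ref{Thm:Blueprint}. Let $A\in V[G]$ be a set of ordinals coding $\E$ and $G$. Then $V[G]=L[A]=L[A,U]$.
\end{proof}

\end{document}
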